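\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,cite}
\newcommand{\met}{E_T^{\rm miss}}

\begin{document}

\begin{center}
{\Large Neutral scalar cascades and an enhanced dilepton signal\\
of a chromophobic charged Higgs\\ at the Large Hadron Collider}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
In the two Higgs doublet model of Dirac neutrino masses, the signal
$\ell^+\ell'^-+\met$ has so far been computed from $pp\to H^+H^-$ alone. We
show that the neutral partners of $H^\pm$ feed the same final state if they
are slightly heavier, and if the small vacuum expectation value lies between
a calculable threshold and about 30 keV. Three inequalities among parton
luminosities imply that a degenerate doublet then gives more than 4.4 times
the usual rate at leading order. Published cross sections put the factor at
5.5. We bound the loss from lepton and jet vetoes analytically. For a
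splitting of 5 GeV and a vacuum expectation value of 30 keV, rescaling the
best existing analysis raises the LHC limit on the charged Higgs mass from 464
to about 630 GeV for an inverted neutrino mass hierarchy, and from 403 to
about 550 GeV for a normal one. The exclusion reach with 3000 fb$^{-1}$ rises
from 870 to about 1100 GeV and from 760 to about 980 GeV respectively.
\end{abstract}

\section{Introduction}

The discovery of a Higgs boson has left open both the number of scalar
doublets and the origin of neutrino masses. The two questions are linked if a
second doublet, with a very small vacuum expectation value (vev), gives Dirac
masses to the neutrinos alone \cite{model}. Its charged member hardly couples
to quarks. Gabriel, Mukhopadhyaya, Nandi and Rai \cite{gmnr} pointed out that
pairs of this `chromophobic' charged Higgs yield electrons and muons with
missing energy at the Large Hadron Collider (LHC). For an inverted hierarchy
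(IH) of neutrino masses they found a $5\sigma$ reach of 250 GeV with
300 fb$^{-1}$. The main developments since then are the following:

\begin{itemize}
\item The very light scalar of the original model conflicts with astrophysics
and with electroweak precision data \cite{excl}. It is absent if the symmetry
that separates the doublets is broken softly \cite{dl1}.

\item Davidson and Logan \cite{dl2} showed that the normal hierarchy (NH) also
gives a large muon signal. Using the variable $M_{T2}$, they found that a
300 GeV charged Higgs can be discovered with 24--460 fb$^{-1}$.

\item Slepton searches in the same final state now extend to about 700 GeV
\cite{atlas,cms}. With the rates of the present model, Xu {\it et al.}
\cite{xu} obtained 95\% CL limits of 464 GeV (IH) and 403 GeV (NH), and
projected 870 and 760 GeV for 3000 fb$^{-1}$. These are the strongest LHC
results on this signal that we know of.

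\item The cosmology of the model and the lifetime of $H^\pm$ have recently
been mapped over the whole range of the vev \cite{mts}.
\end{itemize}

All these collider studies take the signal from $pp\to H^+H^-$. The neutral
scalars are taken to be invisible, so that their production with $H^\pm$ gives
a single lepton, which is lost in the $W$ background \cite{gmnr}. However,
$H^+H^-$ is less than a fifth of the Drell-Yan production of the doublet. In
this note we show that the rest can be recovered. The invisible width of the
neutral scalars falls as the inverse square of the small vev, while their
gauge decay into $H^\pm W^{*}$ does not depend on it. The latter can take over
while $H^\pm$ is still purely leptonic. Every scalar pair then ends as a
charged Higgs pair, with the flavour pattern that identifies the hierarchy.

The three-body decay is a standard one \cite{dkz}, and its reverse,
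$H^\pm\to H^0W^*$, enters the lifetime study of Ref.~\cite{mts}. The idea that
such cascades increase the yield of the lightest member of a multiplet comes
from the Higgs triplet model \cite{triplet}. Associated production has also
been used in the Majorana version of the present model, where the neutral
scalars decay into heavy neutrinos \cite{majorana}. What we add is the range
of parameters in which the cascade operates for Dirac neutrinos, a lower bound
on the gain, an upper bound on the loss to vetoes, and the resulting mass
limits.

Section 2 describes the model and the decays. In section 3 we derive the
signal rate and apply it to the LHC. Section 4 contains our conclusions. No
events have been simulated for this work. All numbers follow from the formulae
below and from the published results quoted.

\section{The model and the decay widths}

The doublet $\chi$ gives masses to quarks and charged leptons. The doublet
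$\phi$ and three singlets $N_R$ are odd under a $Z_2$ symmetry, and lepton
number is conserved. The only Yukawa coupling of $\phi$ is then
$y_\nu\overline{\Psi}_L\widetilde\phi N_R$. The potential is
\begin{align}
{\cal V}={}&-\mu_1^2\chi^\dagger\chi+\mu_2^2\phi^\dagger\phi
-\mu_{12}^2(\chi^\dagger\phi+{\rm h.c.})
+\lambda_1(\chi^\dagger\chi)^2+\lambda_2(\phi^\dagger\phi)^2\nonumber\\
&+\lambda_3(\chi^\dagger\chi)(\phi^\dagger\phi)-\lambda_4|\chi^\dagger\phi|^2
-\tfrac12\lambda_5[(\chi^\dagger\phi)^2+{\rm h.c.}].
\end{align}
With $V=246$ GeV, the soft term induces the vev
$V_\phi=\mu_{12}^2V/m_{H^0}^2\ll V$. Up to mixings of order $V_\phi/V$, the
fields in $\phi$ are mass eigenstates, with
\begin{equation}
M^2\equiv m_{H^\pm}^2=\mu_2^2+\tfrac12\lambda_3V^2,\qquad
m^2_{H^0,A^0}=M^2-\tfrac12(\lambda_4\pm\lambda_5)V^2 .
\end{equation}
We set $\lambda_5=0$ until the end of section 3. This is the model of
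Refs.~\cite{dl1,dl2,xu}, in which $Z_2$ is enlarged to a softly broken $U(1)$.
The neutral states form one complex field $S=(H^0+iA^0)/\sqrt2$, which has the
same $U(1)$ charge as $H^+$. As in Refs.~\cite{dl2,xu}, we take $H^\pm$ to be
the lighter state:
\begin{equation}
\Delta\equiv m_S-M\simeq-\frac{\lambda_4V^2}{4M}>0 .
\end{equation}
We consider $\Delta=5$--30 GeV, which for $M=600$ GeV means
$|\lambda_4|=0.2$--1.2, and work to leading order in $\Delta/M$. The shift in
the $T$ parameter, $\Delta^2/(12\pi^2\alpha V^2)$ \cite{bhr}, is below 0.02.

The leptonic widths of the charged Higgs are $B_\ell\Gamma_\nu$, where
\cite{dl1,dl2}
\begin{equation}\label{gnu}
\Gamma_\nu=\frac{M\Sigma}{8\pi V_\phi^2},\qquad
B_\ell=\frac1\Sigma\sum_im_i^2|U_{\ell i}|^2,\qquad \Sigma=\sum_i m_i^2 .
\end{equation}
If the lightest neutrino is massless, IH has $\Sigma=4.9\times10^{-3}$ eV$^2$
and $(B_e,B_\mu)\simeq(0.5,0.25)$, while NH has $\Sigma=2.6\times10^{-3}$
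eV$^2$ and $(B_e,B_\mu)\simeq(0.03,0.5)$. By $SU(2)$ symmetry, $\Gamma_\nu$ is
also the width of $S$ into neutrinos.

Mixing with $\chi$ gives
$\Gamma(H^+\to t\bar b)\le3Mm_t^2V_\phi^2/(8\pi V^4)$, so that
\begin{equation}\label{vt}
\frac{\Gamma(H^+\to t\bar b)}{\Gamma_\nu}\le\Big(\frac{V_\phi}{V_t}\Big)^4,
\qquad V_t=V\Big(\frac{\Sigma}{3m_t^2}\Big)^{1/4}.
\end{equation}
For a running mass $m_t=163$ GeV, $V_t$ is 123 keV (IH) or 105 keV (NH). The
ratio is therefore below 0.7\% for $V_\phi\le30$ keV. The other modes induced
by mixing, such as $H^+\to W^+h$ and $S\to t\bar t$, also have widths
proportional to $V_\phi^2$. They are of the same order or smaller for
$M\gtrsim400$ GeV and quartic couplings of order one. We neglect all of them.

Now consider $S(P)\to H^+(k)f(p_1)\bar f'(p_2)$ through a virtual $W^-$. For
$\Delta^2\ll m_W^2$ the amplitude is
\begin{equation}
{\cal M}=2\sqrt2\,G_F\,(P+k)^\mu\,\bar u(p_1)\gamma_\mu P_Lv(p_2).
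\end{equation}
In the rest frame of $S$ one has $P+k\simeq(2M,\vec0\,)$. For massless
fermions this gives $\sum|{\cal M}|^2=64G_F^2M^2E_1E_2(1+\cos\theta_{12})$,
and
\begin{equation}
d\Gamma=\frac{\sum|{\cal M}|^2}{4M^2}\,
\frac{d^3p_1\,d^3p_2}{(2\pi)^5\,4E_1E_2}\,\delta(\Delta-E_1-E_2).
\end{equation}
The term in $\cos\theta_{12}$ drops out of the angular integral. Summing over
fermions and writing $x=E_1/\Delta$, we get
\begin{equation}\label{gc}
\frac{d\Gamma_c}{dx}=30x^2(1-x)^2\,\Gamma_c,\qquad
\Gamma_c=\frac{N G_F^2\Delta^5}{15\pi^3}.
\end{equation}
Electrons, muons and light quarks contribute 5 to $N$, and $N$ approaches 9
well above the tau and charm thresholds. The cascade branching ratio follows
from Eqs.~(\ref{gnu}) and (\ref{gc}):
\begin{gather}
b=\frac{\Gamma_c}{\Gamma_c+\Gamma_\nu}=\frac{1}{1+V_c^2/V_\phi^2},\qquad
V_c^2=\frac{15\pi^2M\Sigma}{8NG_F^2\Delta^5},\label{b}\\
V_c=0.67~{\rm keV}\,
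\Big(\frac9N\,\frac{M}{600~{\rm GeV}}\,
\frac{\Sigma}{4.9\times10^{-3}~{\rm eV}^2}\Big)^{1/2}
\Big(\frac{10~{\rm GeV}}{\Delta}\Big)^{5/2}.\nonumber
\end{gather}

These formulae have the following consequences:
\begin{itemize}
\item There is a window $V_c\ll V_\phi\ll V_t$ in which $S$ decays into $H^+$
and $H^+$ decays into leptons. For IH and $M=600$ GeV, $V_c$ is at most
5.1 keV for $\Delta=5$ GeV, and is about 40 eV for $\Delta=30$ GeV.

\item Both decays are prompt. For $V_\phi\le30$ keV the longer of the two decay
lengths, $1/\Gamma_\nu$, is at most a few microns.

\item $S$ gives only $H^+$, and $S^*$ only $H^-$. The $H^0$--$A^0$ splitting
due to the soft term is at most of order $MV_\phi^2/V^2\sim10^{-11}$ GeV. Since
$\Gamma_c>4\times10^{-9}$ GeV, there is no time for $S$--$S^*$ oscillation.
\end{itemize}

It should be noted that cosmology constrains the whole leptonic regime. With a
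standard thermal history, Planck data exclude $V_\phi$ below 1--10 eV. Larger
values, including our window, give $\Delta N_{\rm eff}\simeq0.18$--0.22, or
0.12 if only two $N_R$ are populated \cite{mts}. The current 95\% CL bound is
0.107 \cite{gh}. The dilepton signal, with or without cascades, thus calls for
a low reheating temperature or for some dilution. An increase of entropy by a
factor $(0.22/0.107)^{3/4}\simeq1.7$ after the $N_R$ decouple is enough. The
collider results below do not depend on the thermal history.

\section{LHC signals for the charged Higgs and its neutral partners}

Inside the window, three processes lead to a charged Higgs pair:
\begin{align}
pp&\to H^+H^-,\nonumber\\
pp&\to H^+S^*,\ H^-S\to H^+H^-+W^*,\label{procs}\\
pp&\to SS^*\to H^+H^-+2W^*.\nonumber
\end{align}
We call their production cross sections $\sigma_0$, $\sigma_1$ and $\sigma_2$,
according to the number of cascades. We first compare them at equal masses,
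where we write $r_{1,2}=\sigma_{1,2}/\sigma_0$.

At leading order, each partonic process has a $\sin^2\theta$ angular
distribution and the cross section
\begin{equation}\label{part}
\hat\sigma=\frac{g^4\beta^3}{4608\pi\hat s}\,(c_L^2+c_R^2),
\end{equation}
where $\beta$ is the velocity of the scalars and $L,R$ label the quark
chirality. Let $\zeta_V=\hat s/(\hat s-m_V^2)$. For $W$ exchange,
$c_L=2|V_{qq'}|\zeta_W$ and $c_R=0$. For photon and $Z$ exchange,
\begin{equation}
c=4s_W^2Q_qQ+\frac{4}{c_W^2}(T_{3q}-Q_qs_W^2)(T_3-Qs_W^2)\,\zeta_Z ,
\end{equation}
with $(T_3,Q)=(\frac12,1)$ for $H^+$ and $(-\frac12,0)$ for $S$. For
$s_W^2=0.231$ the couplings are

\begin{center}
\begin{tabular}{|l|c|c|c|}\hline
Process & $c_L$ & $c_R$ & $c_L^2+c_R^2$ at $\zeta_Z=1$\\ \hline
$u\bar u\to H^+H^-$ & $0.616+0.484\zeta_Z$ & $0.616-0.215\zeta_Z$ & 1.371\\
$d\bar d\to H^+H^-$ & $-0.308-0.592\zeta_Z$ & $-0.308+0.108\zeta_Z$ & 0.850\\
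$u\bar u\to SS^*$ & $-0.900\zeta_Z$ & $0.401\zeta_Z$ & 0.970\\
$d\bar d\to SS^*$ & $1.100\zeta_Z$ & $-0.200\zeta_Z$ & 1.250\\ \hline
\end{tabular}
\end{center}

For $M\ge200$ GeV we have $1\le\zeta_W\le\zeta_Z<1.06$ and
$\zeta_Z-1\le1.31(\zeta_W-1)$. In the first two rows, $|c_R|$ decreases with
$\zeta_Z$, and $|c_L|$ exceeds its value at $\zeta_Z=1$ by a factor of at most
$1+0.66(\zeta_Z-1)\le\zeta_W$. Hence the last column, multiplied by
$\zeta_W^2$, is an upper bound on $c_L^2+c_R^2$ for $H^+H^-$. Because
$\zeta_Z\ge\zeta_W$, it is a lower bound for $SS^*$.

For two parton densities $f$ and $f'$, define the weighted luminosity
\begin{equation}
\langle f,f'\rangle=\int_{\hat s>4M^2}dx_1dx_2\,
[f(x_1)f'(x_2)+f'(x_1)f(x_2)]\,\frac{g^4\beta^3\zeta_W^2}{4608\pi\hat s}.
\end{equation}
Put $L_u=\langle u,\bar u\rangle+\langle c,\bar c\rangle$ and
$L_d=\langle d,\bar d\rangle+\langle s,\bar s\rangle+\langle b,\bar b\rangle$.
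We use $|V_{ud}|^2,|V_{cs}|^2>0.94$ and drop the Cabibbo-suppressed terms,
which are positive. Then
\begin{align}
\sigma_0&\le1.371L_u+0.850L_d,\qquad\sigma_2\ge0.970L_u+1.250L_d,\nonumber\\
\sigma_1&\ge3.76\,[\langle u,\bar d\rangle+\langle d,\bar u\rangle
+\langle c,\bar s\rangle+\langle s,\bar c\rangle].\label{sig}
\end{align}
We need only three properties of the proton:
\begin{gather}
\langle u-d,\bar d-\bar u\rangle\ge0,\qquad
\langle c,\bar s\rangle+\langle s,\bar c\rangle\ge\langle c,\bar c\rangle,
\nonumber\\
\langle s,\bar s\rangle+\langle b,\bar b\rangle\le\langle d,\bar d\rangle .
\label{pdf}
\end{gather}
The first reflects the excess of $u$ over $d$ and the measured excess of
$\bar d$ over $\bar u$ \cite{sea}. The other two express the suppression of
the heavier flavours. Expanding the first gives
$\langle u,\bar d\rangle+\langle d,\bar u\rangle\ge
\langle u,\bar u\rangle+\langle d,\bar d\rangle$. With the other two, the
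bracket in Eq.~(\ref{sig}) is at least $L_u+L_d/2$. Therefore
\begin{equation}\label{bound}
1+r_1+r_2\ \ge\ 1+\frac{4.73L_u+3.13L_d}{1.371L_u+0.850L_d}
\ \ge\ 1+\frac{4.73}{1.371}\ >\ 4.4 .
\end{equation}
This holds for every $M\ge200$ GeV, every $pp$ energy and every set of parton
densities for which Eq.~(\ref{pdf}) is satisfied.

The actual ratios can be read off from the inert doublet model, whose gauge
couplings are the same. Table~\ref{xs} lists leading order cross sections from
Ref.~\cite{idm} for five nearly degenerate spectra. For unequal masses,
$\beta^2$ in Eq.~(\ref{part}) becomes
$[1-(m_1+m_2)^2/\hat s][1-(m_1-m_2)^2/\hat s]$. To first order in the
splitting, a cross section thus depends only on the mean mass $\bar m$ of the
pair. We bring each entry to the common mass $M$ with a factor $(\bar m/M)^n$,
where $n=-d\ln\sigma_0/d\ln M$ is taken from neighbouring points. The $A^0H^\pm$
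entry is doubled to include $H^0H^\pm$. The result is $r_1\simeq3.6$ and
$r_2\simeq0.9$ at all five masses, so that $1+r_1+r_2\simeq5.5$.

\begin{table}[t]
\begin{center}
\small
\begin{tabular}{|l|ccc|ccc|ccc|}\hline
Point & $m_{H^0}$ & $m_{A^0}$ & $M$ & $H^+H^-$ & $A^0H^\pm$ & $H^0A^0$
& $n$ & $r_1$ & $r_2$\\ \hline
HP17 & 431.0 & 433.2 & 440.6 & 0.627 & 1.170 & 0.632 & 4.7 & 3.59 & 0.92\\
HP2 & 557.0 & 562.3 & 565.4 & 0.190 & 0.350 & 0.184 & 5.0 & 3.63 & 0.92\\
HP5 & 671.0 & 688.1 & 688.4 & 0.0690 & 0.1261 & 0.0672 & 5.3 & 3.65 & 0.91\\
HP7 & 807.0 & 813.4 & 818.0 & 0.0265 & 0.0493 & 0.0253 & 5.8 & 3.66 & 0.90\\
HP10 & 990.0 & 992.4 & 998.1 & 0.00794 & 0.01483 & 0.00742 & 6.3 & 3.67 & 0.89\\
\hline
\end{tabular}
\caption{\it Masses (GeV) and 13 TeV cross sections (fb) from Table 4 of
Ref.~\cite{idm}. The last three columns are derived in the text.}
\label{xs}
\end{center}
\end{table}

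We next consider the selection of events. The three processes have the same
angular distribution and threshold factor. The constancy of $r_1$ and $r_2$
indicates that their luminosities also fall with $\hat s$ in the same way, and
we neglect the remaining differences in shape. In a cascade, $H^\pm$ keeps the
velocity of its parent up to terms of order $\Delta/M$, and it decays
isotropically. The hard leptons and the neutrinos are therefore distributed as
in direct production, and pass cuts on $p_T^\ell$, $\met$, $M_{\ell\ell}$ or
$M_{T2}$ with the same acceptance $A$.

Each cascade costs three factors. These are the branching ratio $b$, a factor
$\kappa=(1+\Delta/2M)^{-n}$ for the larger mean mass, and the probability
$\epsilon$ that the products of the $W^*$ escape any veto. The selected cross
section is
\begin{equation}\label{master}
\sigma(\ell^+\ell'^-+\met)=F\,B_\ell B_{\ell'}A\,\sigma_0,\qquad
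F\simeq1+3.6\,w+0.9\,w^2,\qquad w=b\,\kappa\,\epsilon .
\end{equation}
The last term of $F$ errs on the low side, for two reasons. First,
$(1+\Delta/M)^{-n}\ge\kappa^2$. Second, the two cascades occur independently
from parents of equal $p_T$, and the mean square of a survival probability is
at least the square of its mean. Refs.~\cite{gmnr,dl2,xu} correspond to $F=1$.
The background is unchanged, so both the signal to background ratio and the
Gaussian significance grow by $F$. Since $F$ is the same for all flavours, the
ratios $ee:e\mu:\mu\mu$ test the hierarchy as before, with $F$ times as many
events.

A selection without vetoes has $\epsilon=1$. An example is the 300 GeV
analysis of Ref.~\cite{dl2}, where the cut $M_{T2}>150$ GeV removes the
$t\bar t$ background with no jet veto and keeps $A\simeq0.4$ at parton level.
For $M=600$ GeV, $\Delta\le30$ GeV and $V_\phi\ge5V_c$ we have
$\kappa\ge0.88$ and $b\ge0.96$, which gives $F>4.6$. At $\Delta=30$ GeV this
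covers the whole range $0.2~{\rm keV}\lesssim V_\phi\le30$ keV.

The existing slepton searches do use vetoes. We bound their effect at parton
level for $\delta\equiv\Delta/(10~{\rm GeV})\le1$. We count an event as lost
if the $W^*$ gives an electron or muon with $p_T>10$ GeV, or hadrons whose
scalar sum of $p_T$ exceeds 20 GeV. These are the lepton and jet thresholds of
Ref.~\cite{atlas}. The hadronic criterion is pessimistic, since the hadrons
need not form a single jet and that search admits one jet.

Let $\sinh\xi=p_T/M$ for the parent scalar. We assume that the luminosity
$d{\cal L}/d\hat s$, including the factors $\zeta_V$, falls at least as fast
as $\hat s^{-2}$ above threshold. The limiting case corresponds to $n=4$,
whereas Table~\ref{xs} has $n\ge4.7$. Since $\hat s$ and $\theta$ are
independent and $\xi$ grows with $\hat s$, the limiting case gives an upper
bound on the mean of any increasing function of $\xi$. In that case
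Eq.~(\ref{part}) gives $d\sigma\propto p_T^2(M^2+\vec p^{\,2})^{-9/2}d^3p$ in
the partonic centre of mass frame. Integration over $p_z$ leads to
\begin{equation}\label{xi}
\frac1\sigma\frac{d\sigma}{d\xi}=\frac{12\sinh^3\xi}{\cosh^7\xi},\qquad
{\rm Prob}(\cosh\xi>z)=\frac3{z^4}-\frac2{z^6}\quad(z\ge1).
\end{equation}

A massless decay product with energy $E$ in the rest frame of $S$ has $p_T$ no
larger than its energy in the frame where $S$ moves transversely. That energy
is $E(\cosh\xi+\sinh\xi\cos\vartheta)$, with $\cos\vartheta$ uniformly
distributed. For $z\ge1$ it exceeds $zE$ with probability
$(e^\xi-z)/(2\sinh\xi)$ when $e^\xi>z$, and never otherwise. This probability
increases with $\xi$, so
\begin{equation}\label{P}
{\rm Prob}(p_T>zE)\le P(z)\equiv
6\int_{\ln z}^\infty\frac{\sinh^2\xi\,(e^\xi-z)}{\cosh^7\xi}\,d\xi
\le\min\Big(\frac{48}{5z^4},\frac{74}{45z^2}\Big).
\end{equation}
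The first estimate uses $\sinh^2\xi/\cosh^7\xi\le32e^{-5\xi}$. The second uses
$z^2(e^\xi-z)\le4e^{3\xi}/27$ and, with $t=\tanh\xi$,
$6\int_0^1t^2(1+t)^3dt=111/10$. The same substitution gives
\begin{equation}
P(2)=6\int_{3/5}^1t^2\big[(1+t)(1-t^2)-2(1-t^2)^{3/2}\big]dt<0.24 .
\end{equation}

For a lepton, $z=1/(x\delta)$. The spectrum in Eq.~(\ref{gc}) has
$\overline{x^2}=2/7$ and $\overline{x^4}=5/42$, and leptons from tau decay are
softer. For the hadronic modes we use the total momentum $(\Delta,\vec q\,)$
of the $W^*$, with $|\vec q\,|\le\Delta$. The scalar sum of $p_T$ is at most
$\Delta\cosh\xi+|\vec q\,|\sinh\xi\cos\vartheta$. If this exceeds $z\Delta$,
then either $\cosh\xi+\sinh\xi\cos\vartheta>z$, or else $\cos\vartheta<0$ and
$\cosh\xi>z$. Here $z=2/\delta$. The two kinds of decay are therefore vetoed
with probabilities
\begin{equation}
p_{\rm lep}\le\min\Big(\frac87\,\delta^4,\ 0.47\,\delta^2\Big),\qquad
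p_{\rm had}\le P(2/\delta)+\frac{3}{32}\,\delta^4
\le\min(0.70\,\delta^4,\ 0.334).
\end{equation}
At most $2/5$ of the cascades contain an electron or a muon, and the leptonic
bounds are the larger ones. Before the kinematic cuts, the loss per cascade is
thus
\begin{equation}\label{veto}
p\le\min(0.88\,\delta^4,\ 0.39).
\end{equation}
If the cuts are insensitive to $\xi$, then $\epsilon=1-p$. However they are
correlated with $\xi$, one still has $\epsilon\ge1-p/A$.

Taking $N=5$ to underestimate $b$, we obtain two cases with vetoes:
\begin{itemize}
\item Our benchmark is $\Delta=5$ GeV and $V_\phi=30$ keV. Here
$b\kappa\ge0.93$ for $M=400$--1100 GeV, and $p\le0.055$. For $A\ge0.4$, even
the worst correlation leaves $\epsilon>0.86$. This gives $w\gtrsim0.8$ and
$F\gtrsim4.5$.

\item For any $\Delta$ from 5 to 10 GeV, with $3V_c\le V_\phi\le30$ keV and
$M\ge500$ GeV, we have $b\ge0.9$, $\kappa\ge0.95$ and $p\le0.39$. For cuts
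insensitive to $\xi$, this gives $w>0.5$ and $F>3$.
\end{itemize}

Suppose now that an analysis based on $H^+H^-$ alone excludes masses up to
$M_0$, and that its efficiency does not decrease for larger $M$. By
Eq.~(\ref{master}), the same data exclude all masses up to the solution of
\begin{equation}\label{limit}
F\,\sigma_0(M)=\sigma_0(M_0).
\end{equation}
We take $M_0$ from Ref.~\cite{xu}. We interpolate $\sigma_0$ by power laws
between the points of Table~\ref{xs} and the value 0.955 fb at 402.6 GeV
\cite{idm}. The successive exponents are 4.66, 4.79, 5.15, 5.55 and 6.06, and
above 1 TeV we extrapolate with $n=7$. For example,
$\sigma_0(464~{\rm GeV})=0.490$ fb, and $w=0.8$ gives $F=4.46$. Then
Eq.~(\ref{limit}) requires $\sigma_0(M)=0.110$ fb, or $M=629$ GeV. The results
are collected in Table~\ref{lim}. The use of 13 TeV slopes for the projections
is conservative, since the cross section falls more slowly at 14 TeV.

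\begin{table}[t]
\begin{center}
\begin{tabular}{|ll|c|ccc|}\hline
 & & Ref.~\cite{xu} & $w=0.5$ & $w=0.8$ & $w=1$\\
 & & $F=1$ & $F=3.0$ & $F=4.5$ & $F=5.5$\\ \hline
Present data & IH & 464 & 585 & 630 & 655\\
 & NH & 403 & 510 & 550 & 575\\ \hline
3000 fb$^{-1}$ & IH & 870 & 1040 & 1095 & 1130\\
 & NH & 760 & 920 & 980 & 1010\\ \hline
\end{tabular}
\caption{\it Present and projected 95\% CL lower limits on $M$ in GeV, from
Eq.~(\ref{limit}). The benchmark corresponds to $w=0.8$. The last column is
the limit of no loss.}
\label{lim}
\end{center}
\end{table}

Unlike Eq.~(\ref{bound}), Table~\ref{lim} is an estimate by rescaling, and it
inherits the accuracy of Ref.~\cite{xu}. That paper does not list its LHC
cuts. We have assumed vetoes no tighter than those above, and we have left out
the effect of the soft particles on lepton isolation. A search that counts
only same-flavour pairs would start from nearly equal $M_0$ in the two
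hierarchies, since $B_e^2+B_\mu^2$ is similar in both. The relative gain,
$M/M_0\simeq F^{1/n}$, depends little on $M_0$, and a 10\% error in $F$ changes
it by only 2\%. There is no gain for $V_\phi\ll V_c$, which includes a vev of a
few eV. In that region the limits of Ref.~\cite{xu} stand unchanged.

Finally, we return to the $Z_2$ model with $\lambda_5\ne0$. If
$\Gamma_c+\Gamma_\nu\ll|m_{H^0}-m_{A^0}|\ll\Delta$, the decaying states are the
real fields $H^0$ and $A^0$. Each has the cascade width $\Gamma_c$, shared
equally between $H^+$ and $H^-$. Half of the cascade events then contain
leptons of the same sign, and $F$ splits as
\begin{equation}
F(\ell^+\ell'^-)=\frac{F+1}{2},\qquad
F(\ell^+\ell'^+)+F(\ell^-\ell'^-)=\frac{F-1}{2}.
\end{equation}
For $w=0.8$, the same-sign rate alone is 1.7 times the whole direct signal. It
is free of the $W^+W^-$ and $t\bar t$ backgrounds, apart from misidentified or
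non-prompt leptons. Lepton number is conserved, the balance being carried by
the neutrinos. Since $|m_{H^0}-m_{A^0}|\simeq|\lambda_5|V^2/2M$, the effect
sets in at $|\lambda_5|\sim10^{-8}$ for $\Delta=10$ GeV and $M=600$ GeV. The
lepton charges therefore distinguish the $Z_2$ model from the $U(1)$ model.
Related same-sign signals have been proposed for triplet cascades and for $W$
fusion into charged Higgs pairs \cite{ss}. The reach in this channel requires
a simulation of the backgrounds, which we have not attempted.

\section{Conclusions}

The dilepton signal of a chromophobic charged Higgs can come from the entire
second doublet. This happens when the neutral scalars are heavier than $H^\pm$
and $V_\phi$ lies between the scale $V_c$ of Eq.~(\ref{b}) and about 30 keV.
For a nearly degenerate doublet the available rate is about 5.5 times that of
$H^+H^-$, and general properties of the proton keep the factor above 4.4. Most
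of the extra events survive the usual vetoes if the splitting is below 10 GeV.
At our benchmark, the estimated limit from present data moves from 464 to about
630 GeV for the inverted hierarchy, and from 403 to about 550 GeV for the normal
one. With 3000 fb$^{-1}$ the exclusion reach becomes about 1.1 and 1.0 TeV. If
a signal is found, the lepton flavours will identify the neutrino mass
hierarchy, and the lepton charges will identify the symmetry that keeps the vev
small.

\end{document}
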